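\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Symmetric chains and the Lefschetz decomposition over $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faulkner Valiente and Miller Eismeier identified each nonzero subquotient of the Lefschetz filtration on $\Lambda^*(\Z^{2g})$ with a primitive subspace, compatibly with the action of $\Sp(2g)$. We give a short proof from first principles, by constructing a basis of decomposable forms from which both the filtration and the isomorphism can be read off.

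As an application, we diagonalize the hard Lefschetz map explicitly over $\Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, every complex cohomology class is a sum of primitive classes multiplied by powers of the K\"ahler class \cite[page 122]{GH}. This \emph{Lefschetz decomposition} involves denominators, even when the K\"ahler class is integral. They already appear for a torus, with cohomology ring $\Lambda^*=\Lambda^*(\Z^{2g})$ and standard symplectic form $\omega$. There the primitive subspaces are
\[P^k=\{\alpha\in\Lambda^k\mid \omega^{g-k+1}\wedge\alpha=0\},\qquad 0\le k\le g,\]
and for $g\ge2$ the sum $P^2\oplus\Z\omega$ has index $g$ in $\Lambda^2$.

Faulkner Valiente and Miller Eismeier \cite{FM} found the right substitute over the integers. They introduce the $\Sp(2g)$-invariant \emph{Lefschetz filtration}
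\[F_r\Lambda^n=\{\alpha\in\Lambda^n\mid \omega^{g-n+r+1}\wedge\alpha=0\},\qquad \gr_r\Lambda^n=F_r\Lambda^n/F_{r-1}\Lambda^n.\]
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorems 1.1 and 2.9]{FM}}]\label{thm:main}
Let $0\le k\le g$ and $0\le r\le g-k$. The abelian group $\gr_r\Lambda^{k+2r}$ is free, and contraction with $\omega^r/r!$ induces an isomorphism of $\Sp(2g)$-modules
\[\gr_r\Lambda^{k+2r}\xrightarrow{\ \cong\ }P^k.\]
For all other $k$ and $r$, the group $\gr_r\Lambda^{k+2r}$ is zero.
\end{theorem}

The proof in \cite{FM} starts from the $\mathfrak{sl}_2$ commutation relation between wedge product and contraction with $\omega$. A double induction extends this relation to divided powers. A further induction shows that contraction detects the filtration, which gives injectivity. Surjectivity is an induction on $g$, in which one solves for a preimage and treats the boundary cases separately.

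The proof below has one induction and uses no commutation relations, binomial identities or outside results. Given a symplectic basis $a_1,b_1,\dots,a_g,b_g$, start with the monomial $a_1\wedge\cdots\wedge a_k$ and multiply by the unused pairs $a_i\wedge b_i$ one at a time. We call the resulting sequence a \emph{chain}. Because its terms are monomials, one sees by inspection how $\omega$ acts on them. The key point is that if each chain is allowed its own symplectic basis, then $\Lambda^*$ has a $\Z$-basis made up of chains. The subgroup $F_r$ is then spanned by the terms in positions $0,\dots,r$, and the isomorphism of Theorem \ref{thm:main} sends the term in position $r$ to the start of its chain, up to sign.

The same basis gives an explicit proof of the first application in \cite{FM}.

\begin{theorem}[{\cite[Theorem 1.2]{FM}}]\label{thm:hard}
For $0\le i\le g$, the cokernel of $\omega^i/i!:\Lambda^{g-i}\to\Lambda^{g+i}$ has a filtration by $\Sp(2g)$-submodules, split over $\Z$, whose subquotients are
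\[P^{g-i-2r}\Big/\tbinom{r+i}{i}P^{g-i-2r},\qquad 0\le r\le (g-i)/2.\]
\end{theorem}

We do not revisit the applications to Heisenberg groups and Heegaard Floer homology.

Our recursion for chains is adapted from the symmetric chain decomposition of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}, and it splits off one symplectic plane at a time, as does \cite[Proposition 2.8]{FM}. Srinivasan \cite{Sri} gave a linear version of the recursion of \cite{BTK}, which produces Jordan bases in characteristic zero. Our chains are not Jordan chains for $\omega$, and this is what lets us avoid denominators.

Related bases of the exterior algebra also appear in the literature. Over a field, De Bruyn \cite{DB} recursively constructs bases for the span of those decomposable forms in which a prescribed number of factors span an isotropic subspace. In representation theory, filtrations like that of Theorem \ref{thm:main} belong to the Howe duality between $\Sp(2g)$ and $\mathrm{SL}(2)$, studied in positive characteristic through tilting modules in \cite{AR,McN}. Bodish and Tubbenhauer \cite{BT} prove a quantum version of this duality over $\Z[q,q^{-1}]$, and construct a canonical basis of the exterior algebra, part of which spans the primitive subspace \cite[Section 4E]{BT}. What we add is the arrangement of a decomposable basis into chains, which makes Theorem \ref{thm:main} immediate without this theory.

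\subsection*{Conventions}
We often write wedge products by juxtaposition. The symbol $\omega$ denotes both the element $e^1e^2+\cdots+e^{2g-1}e^{2g}$ of $\Lambda^2$ and the standard alternating pairing on $\Z^{2g}$, for which $\omega(e^{2i-1},e^{2i})=1$. Both are preserved by $\Sp(2g)=\Sp(2g,\Z)$. As in \cite{FM}, we set $\omega_j=\omega^j/j!$. When the exponent $g-n+r+1$ is negative, $F_r\Lambda^n$ is understood to be zero.

\subsection*{Organization}
Section \ref{sec:chains} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:consequences} uses chains to compute the associated graded maps and to prove Theorem \ref{thm:hard}.

\section{Chains and the Lefschetz filtration}\label{sec:chains}

\subsection{Preliminaries on monomials}
We use the sign conventions of \cite{JM,FM} for contraction. For $y\in\Z^{2g}$, let $\iota_y$ be the antiderivation of $\Lambda^*$ with $\iota_y(z)=\omega(z,y)$ for $z\in\Z^{2g}$. This extends linearly to contraction with any form by the rule $\iota_{\alpha\beta}=\iota_\alpha\iota_\beta$. Since $\Sp(2g)$ preserves the pairing and fixes $\omega_j$, the map $\iota_{\omega_j}$ is equivariant.

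A \emph{symplectic basis} is a basis of $\Z^{2g}$, listed in pairs $(a_1,b_1),\dots,(a_g,b_g)$, for which $\omega=\sum a_ib_i$. Equivalently, it is the image of the standard basis under an element of $\Sp(2g)$. The forms $v_i=a_ib_i$ commute and square to zero, so
\begin{equation}\label{eq:power}
\omega_j=\sum_{|J|=j}v_J,\qquad\text{where } v_J=\prod_{i\in J}v_i\ \text{ for } J\subset\{1,\dots,g\}.
\end{equation}

\begin{definition}
A \textbf{chain} is a sequence $(x_0,\dots,x_m)$ in $\Lambda^*(\Z^{2g})$ of the form
\[x_r=a_1\cdots a_k\,v_{k+1}\cdots v_{k+r},\qquad 0\le r\le m=g-k,\]
for some symplectic basis and some $0\le k\le g$. We call $r$ the \textbf{position} of $x_r$.
\end{definition}

The terms of a chain have degrees $k,k+2,\dots,2g-k$, which are symmetric about $g$.

\begin{lemma}\label{lemma:action}
The terms of any chain $(x_0,\dots,x_m)$ satisfy
\begin{align}
\omega_{m-r}\,x_r&=x_m, & \omega_j\,x_r&=0\quad\text{for } j>m-r,\label{eq:wedge}\\
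\iota_{\omega_r}(x_r)&=(-1)^rx_0, & \iota_{\omega_j}(x_r)&=0\quad\text{for } j>r.\label{eq:contract}
\end{align}
\end{lemma}
\begin{proof}
Multiplication by $v_i$ kills any monomial containing $a_i$ or $b_i$. Exactly $m-r$ pairs are absent from $x_r$, so \eqref{eq:power} gives \eqref{eq:wedge}. Contraction with $v_i$ kills a monomial unless it contains both $a_i$ and $b_i$, in which case it deletes the factor $v_i$ and changes the sign. Exactly $r$ pairs appear in full in $x_r$, so \eqref{eq:power} gives \eqref{eq:contract}.
\end{proof}

\subsection{A basis of chains}
In the next statement, different chains may come from different symplectic bases.

\begin{prop}\label{prop:basis}
For every $g\ge0$, the group $\Lambda^*(\Z^{2g})$ has a $\Z$-basis which is a disjoint union of chains.
\end{prop}
\begin{proof}
For $g=0$, take the chain $(1)$. Suppose that $A=\Lambda^*(\Z^{2g})$ has such a basis. Let $(a,b)$ be the last pair in the standard basis of $\Z^{2g+2}$, so that
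\[\Lambda^*(\Z^{2g+2})=A\oplus aA\oplus bA\oplus abA.\]
Take a chain $(x_0,\dots,x_m)$ in the basis of $A$, and let $(a_1,b_1),\dots,(a_g,b_g)$ be a symplectic basis defining it. Replace this chain by the sequences
\[(x_0,\dots,x_m,abx_m),\quad (ax_0,\dots,ax_m),\quad (bx_0,\dots,bx_m),\quad (wx_0,\dots,wx_{m-1}),\]
where $w=(a+a_g)(b-b_g)$ and the fourth sequence is omitted if $m=0$.

Each of these is a chain. For the first, put the pair $(a,b)$ at the end of the given symplectic basis. For the second and third, put $(a,b)$ or $(b,-a)$ at the start. For the fourth, delete $(a_g,b_g)$, which does not appear in $x_0,\dots,x_{m-1}$, and put the two pairs $(a+a_g,\,b)$ and $(b-b_g,\,a_g)$ at the start. The result is a basis, and it is symplectic because
\[(a+a_g)\,b+(b-b_g)\,a_g=ab+a_gb_g.\]

Now let the original chain vary. The terms $x_r$, $ax_r$ and $bx_r$ form a basis of $A\oplus aA\oplus bA$. The remaining terms are $abx_m$ and the $wx_r$ for $r<m$. Modulo $A\oplus aA\oplus bA$ we have $wx_r\equiv abx_r$, so the remaining terms project to a basis of $abA$. Hence the new chains together form a basis.
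\end{proof}

\subsection{The subquotients of the filtration}
From now on, fix a basis $\mathcal B$ as in Proposition \ref{prop:basis}, together with its partition into chains.

\begin{lemma}\label{lemma:filtration}
The group $F_r\Lambda^n$ is spanned by the elements of $\mathcal B$ of degree $n$ and position at most $r$.
\end{lemma}
\begin{proof}
Expand a nonzero $\alpha\in\Lambda^n$ in the basis $\mathcal B$. Let $t$ be the largest position which occurs, and set $s=g-n+t$. A term $x_p$ of degree $n$ in a chain $(x_0,\dots,x_m)$ has $m-p=g-n+p$. Thus $s\ge0$, and \eqref{eq:wedge} gives $\omega_j\alpha=0$ for $j>s$. It also shows that $\omega_s$ kills the terms of $\alpha$ in positions below $t$, and sends those in position $t$ to the last terms of their chains. These are distinct elements of $\mathcal B$, so $\omega_s\alpha\ne0$.

As $\Lambda^*$ is torsion-free, it follows that $\omega^j\alpha=0$ exactly when $j>g-n+t$. That is, $\alpha\in F_r\Lambda^n$ exactly when $t\le r$.
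\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An element of $\mathcal B$ with degree $k+2r$ and position $r$ lies in a chain starting in degree $k$. There are no such elements unless $0\le k\le g$ and $0\le r\le g-k$, so outside this range $\gr_r\Lambda^{k+2r}=0$ by Lemma \ref{lemma:filtration}.

Within this range, consider the chains of $\mathcal B$ which start in degree $k$. By Lemma \ref{lemma:filtration}, their terms $x_r$ give a basis of $\gr_r\Lambda^{k+2r}$, and their terms $x_0$ give a basis of $F_0\Lambda^k=P^k$. By \eqref{eq:contract}, the equivariant map $\iota_{\omega_r}$ kills $F_{r-1}\Lambda^{k+2r}$ and sends each $x_r$ to $(-1)^rx_0$. It therefore induces an isomorphism $\gr_r\Lambda^{k+2r}\cong P^k$.
\end{proof}

\begin{remark}
We used torsion-freeness only to pass from $\omega_j$ to $\omega^j$. The same proof gives Theorem \ref{thm:main} over any commutative ring $R$, provided that $F_r\Lambda^n(R^{2g})$ is defined as the common kernel of the $\omega_j$ with $j\ge0$ and $j>g-n+r$, and $P^k$ as $F_0\Lambda^k$.
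\end{remark}

\section{Algebraic consequences of the chain basis}\label{sec:consequences}

\subsection{The associated graded maps}
The action of $\omega_j$ on the subquotients is found by counting monomials.

\begin{cor}\label{cor:graded}
Wedge product with $\omega_j$ sends $F_r$ into $F_{r+j}$, and $\iota_{\omega_j}$ sends $F_{r+j}$ into $F_r$. For any chain $(x_0,\dots,x_m)$ and any $r,j\ge0$ with $r+j\le m=g-k$, we have
\begin{align}
\omega_j\,x_r&\equiv\tbinom{m-r}{j}\,x_{r+j} &&\pmod{F_{r+j-1}},\label{eq:count}\\
\iota_{\omega_j}(x_{r+j})&\equiv(-1)^j\tbinom{r+j}{j}\,x_r &&\pmod{F_{r-1}}.\notag
\end{align}
Thus Theorem \ref{thm:main} identifies these maps between $\gr_r\Lambda^{k+2r}$ and $\gr_{r+j}\Lambda^{k+2r+2j}$ with multiplication on $P^k$ by $(-1)^j\binom{g-k-r}{j}$ and $\binom{r+j}{j}$, respectively.
\end{cor}
\begin{proof}
Let $J\subset\{k+1,\dots,g\}$ have $t$ elements. Reordering the pairs shows that $x_0v_J$ has position $t$ in some chain starting at $x_0$. By Lemma \ref{lemma:action}, it lies in $F_t$ and has the same image as $x_t$ under $\iota_{\omega_t}$. So $x_0v_J\equiv x_t$ modulo $F_{t-1}$, by Theorem \ref{thm:main}.

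By \eqref{eq:power}, the form $\omega_jx_t$ is a sum of $\binom{m-t}{j}$ such monomials with $|J|=t+j$, and $(-1)^j\iota_{\omega_j}(x_t)$ is a sum of $\binom{t}{j}$ of them with $|J|=t-j$. Together with Lemma \ref{lemma:filtration}, this gives all of the claims.
\end{proof}

\begin{remark}
This recovers \cite[Corollary 2.10]{FM}, where the first binomial coefficient is misprinted as $\binom{g-k+r}{j}$. For instance, when $g=2$ we have $\omega v_1=v_1v_2$, so the coefficient for $k=0$ and $r=j=1$ is $1$ rather than $3$.
\end{remark}

\subsection{A diagonal form for the hard Lefschetz map}
Corollary \ref{cor:graded} shows that $\omega_i:\Lambda^{g-i}\to\Lambda^{g+i}$ is triangular in the basis $\mathcal B$. We make it diagonal by correcting each basis element by terms of lower filtration. On the span of the $v_J$ this map is an inclusion matrix of subsets, for which a diagonal form is due to Wilson \cite{Wil}.

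\begin{proof}[Proof of Theorem \ref{thm:hard}]
A chain has a term $x_r$ of degree $g-i$ if and only if it has a term of degree $g+i$. In that case the latter term is $x_{r+i}$, the chain starts in degree $g-i-2r$, and $m=2r+i$. For each such chain of $\mathcal B$, set
\begin{align*}
y&=\sum_{s=0}^r(-1)^{r-s}\binom{r+i}{r-s}\,\omega_s\,x_{r-s}\in F_r\Lambda^{g-i},\\
z&=\sum_{s=0}^r(-1)^{r-s}\binom{r}{s}\,\omega_{s+i}\,x_{r-s}\in F_{r+i}\Lambda^{g+i}.
\end{align*}
Since $\omega_i\omega_s=\binom{s+i}{i}\omega_{s+i}$ and $\binom{r+i}{r-s}\binom{s+i}{i}=\binom{r+i}{i}\binom{r}{s}$, we have
\begin{equation}\label{eq:diagonal}
\omega_i\,y=\tbinom{r+i}{i}\,z.
\end{equation}

By \eqref{eq:count}, the class of $y$ in $\gr_r\Lambda^{g-i}$ is that of $x_r$ multiplied by
\[\sum_{s=0}^r(-1)^{r-s}\binom{r+i}{r-s}\binom{r+i+s}{s}.\]
This is the coefficient of $T^r$ in $(1-T)^{r+i}(1-T)^{-r-i-1}=(1-T)^{-1}$, so it equals $1$. Applying \eqref{eq:count} again gives $\omega_iy\equiv\binom{r+i}{i}x_{r+i}$ modulo $F_{r+i-1}$. Because $\gr_{r+i}\Lambda^{g+i}$ is torsion-free, \eqref{eq:diagonal} implies $z\equiv x_{r+i}$. So the forms $y$ and $z$ are bases of $\Lambda^{g-i}$ and $\Lambda^{g+i}$, and each term of the filtration is spanned by the basis elements it contains.

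By \eqref{eq:diagonal}, the cokernel is the direct sum of the cyclic groups generated by the forms $z$, with orders $\binom{r+i}{i}$. Filter it by the images of the $\Sp(2g)$-submodules $F_{r+i}\Lambda^{g+i}$. These images are partial sums of the direct sum, so the filtration splits over $\Z$. Its $r$th subquotient is the module $\gr_{r+i}\Lambda^{g+i}$ reduced modulo $\binom{r+i}{i}$, and $\gr_{r+i}\Lambda^{g+i}\cong P^{g-i-2r}$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
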